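\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Int}[1]{\mathbf{Cat}(#1)}
\newcommand{\Intc}[1]{\mathbf{Cat}^{\mathsf c}(#1)}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\co}[1]{\mathbin{\Box_{#1}}}
\newcommand{\dm}{\diamond}
\newcommand{\bx}{\boxtimes}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{Internal Kleisli categories through generalised arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Brzezi\'nski and Vazquez Marquez on Kleisli objects for categories internal to a monoidal category. A single calculation, the one familiar from ordinary categories, covers monads, comonads and opmonads.
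\end{abstract}
\maketitle

\section{Introduction}
Aguiar \cite{Agu} defined categories internal to a regular monoidal category $\M$ and arranged them into two 2-categories: $\Int\M$, whose 1-cells are functors, and $\Intc\M$, whose 1-cells are cofunctors. Brzezi\'nski and Vazquez Marquez showed that every monad in either 2-category has an explicit Kleisli object, and that every comonad in $\Int\M$ has a co-Kleisli object \cite[Theorems~4.3--4.5]{BV}. The purpose of this note is to give a simpler proof of these results.

The argument in \cite{BV} embeds each of the three 2-categories concerned in a free Kleisli cocompletion of a bicategory, and then invokes the theory of wreaths of Lack and Street \cite{LS}. The embeddings are not full on 1-cells, so one must also know that the comparison 1-cells obtained in this way are functors or cofunctors. Another route goes back to Wood \cite{Woo}. One forms the virtual equipment of internal categories and their modules, constructs collapses in it \cite[Section~3]{Sch}, and identifies the Kleisli object with a collapse \cite[Section~6]{AM}.

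Our proof uses no completion, embedding or module, and it quotes no result about monads. We regard a bicolinear map from an arbitrary bicomodule to the object of morphisms as a {\em generalised arrow}. Such an arrow has a domain and a codomain, and obeys the rules of ordinary category theory. All the work with coactions is then confined to one lemma, which says that arrows $q\to p$ of the proposed Kleisli category are arrows $q\to tp$ of the given one. For cofunctors this lemma is a tautology. The rest of the proof is the same in both 2-categories.

The ingredients are not new. The final calculation is that of Kleisli \cite{Kle}, with the universal property formulated in \cite{Str}. Section~\ref{sec.cat} treats internal categories as monoids in a double category, as in \cite{Shu}, although no theory of double categories is needed. The cells used for cofunctors are the {\em retrocells} of Par\'e \cite{Par}, who observed that they yield cofunctors in the cartesian case. Arrows indexed by objects of a monoidal category appear in \cite{Woo:the}. What is offered here is the proof that results from combining these ideas.

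Section~\ref{sec.cat} recalls the two 2-categories and puts their definitions in a common form. Section~\ref{sec.arr} contains two lemmas on generalised arrows. The theorem is proved in Section~\ref{sec.Kle} and illustrated in Section~\ref{sec.ex}.

\section{Noncartesian internal categories}\label{sec.cat}
\subsection{Internal categories}
Throughout, $\M$ is a {\em regular} monoidal category: it has equalisers and $\ot$ preserves them. A comonoid $C$ has comultiplication $\Delta_C$ and counit $e_C$. Left and right coactions are written $\lambda$ and $\varrho$. The cotensor product $X\co C Y$ is the equaliser of $\varrho\ot Y$ and $X\ot\lambda$. As in \cite{BV}, its canonical associativity and unit isomorphisms are suppressed, and an object also stands for its identity morphism. We write ${}^pX$ and $X^q$ for $X$ with its left or right coaction pushed forward along a comonoid map $p$ or $q$.

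An {\em internal category} $(C,A)$ consists of a comonoid $C$ and a $C$-bicomodule $A$, with an associative bicolinear multiplication $m_A: A\co C A\to A$ and a bicolinear unit $u_A: C\to A$.

\subsection{Cells and the 2-category $\Int\M$}\label{sec.fun}
A {\em base map} $p: C\sto D$ is a comonoid map $C\to D$. Let $X$ be a $C$-bicomodule, $Y$ a $D$-bicomodule and $p,q: C\sto D$. A {\em cell} $a: X\sto Y$ {\em over} $(p,q)$ is a $D$-bicolinear map ${}^pX^q\to Y$. Each base map $p$ is itself a cell $C\sto D$ over $(p,p)$. There are two operations on cells.
\begin{itemize}
\item If $b: Y\sto Z$ is over $(p',q')$, then $b\dm a: X\sto Z$ is over $(p'\dm p,\,q'\dm q)$. Here $\dm$ is composition in $\M$.
\item If $a': X'\sto Y'$ is over $(q,r)$, then $a\bx a': X\co C X'\sto Y\co D Y'$ is over $(p,r)$. Here $a\bx a'$ is the restriction of $a\ot a'$.
\end{itemize}
Colinearity and the functoriality of $\ot$ give the following rules.
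\begin{itemize}
\item[(C1)] $\dm$ is associative and unital, and extends the composition of base maps.
\item[(C2)] $\bx$ is associative, and $p\bx a=a=a\bx q$ for $a$ over $(p,q)$.
\item[(C3)] $(b\bx b')\dm(a\bx a')=(b\dm a)\bx(b'\dm a')$.
\item[(C4)] Cells over $(\id,\id)$ are the bicolinear maps. On these, $\dm$ is composition and $\bx$ is the cotensor product.
\end{itemize}
For an internal category $(D,B)$ and cells $b$, $b'$ into $B$, over $(p,q)$ and $(q,r)$, put
$$
b\cdot b'=m_B\dm(b\bx b').
$$

The definition of $\Int\M$ now reads as follows. A 1-cell $f:(C,A)\to(D,B)$ is a base map $f_0: C\sto D$ with a cell $f_1: A\sto B$ over $(f_0,f_0)$ such that
\begin{equation}\label{eq.fun}
f_1\dm m_A=f_1\cdot f_1,\qquad f_1\dm u_A=u_B\dm f_0 .
\end{equation}
A 2-cell $\alpha: f\Rightarrow g$ is a cell $\alpha: C\sto B$ over $(g_0,f_0)$ such that
\begin{equation}\label{eq.nat}
g_1\cdot\alpha=\alpha\cdot f_1 .
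\end{equation}
The identity 2-cell on $f$ is $u_B\dm f_0$. Composition of 1-cells, vertical composition and whiskering are
\begin{equation}\label{eq.comp}
\begin{gathered}
hf=(h_0\dm f_0,\,h_1\dm f_1),\qquad \beta*\alpha=\beta\cdot\alpha,\\
h\alpha=h_1\dm\alpha,\qquad \beta f=\beta\dm f_0 .
\end{gathered}
\end{equation}

\subsection{Retrocells and the 2-category $\Intc\M$}\label{sec.cofun}
The same formulae define $\Intc\M$ once the words are given a second meaning. A {\em base map} $p: C\sto D$ is now a comonoid map $D\to C$, and $p'\dm p=p\circ p'$. A {\em cell} $a: X\sto Y$ over $(p,q)$ is now a retrocell, that is, a $C$-$D$-bicolinear map
$$
a: X\co C{}^qD\to{}^pY .
$$
The cell attached to $p$ is the identity of ${}^pD$. With $Z$ an $E$-bicomodule, and with the identifications ${}^qD\co D N\cong{}^qN$ understood, the operations are
$$
b\dm a=b\circ(a\co D E),\qquad a\bx a'=(a\co D Y')\circ(X\co C a').
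$$
Rules (C1)--(C4) still hold. Rule (C4) and the claims about units and base maps involve only identity morphisms. For $c$ a cell into an $F$-bicomodule, either bracketing gives
\begin{align*}
c\dm b\dm a&=c\circ(b\co E F)\circ(a\co D F),\\
a\bx a'\bx a''&=(a\co D Y'\co D Y'')\circ(X\co C a'\co D Y'')\circ(X\co C X'\co C a'').
\end{align*}
For $b': Y'\sto Z'$, both sides of (C3) equal
$$
(b\co E Z')\circ(a\co D b')\circ(X\co C a'\co D E),
$$
as one sees by factorising $a\co D b'$ in its two possible ways.

Written out, \eqref{eq.fun} and \eqref{eq.nat} become
\begin{gather*}
f_1\circ(m_A\co C D)=m_B\circ(f_1\co D B)\circ(A\co C f_1),\qquad f_1\circ(u_A\co C D)=u_B,\\
m_B\circ(g_1\co D B)\circ(A\co C\alpha)=m_B\circ(\alpha\co D B)\circ\lambda\circ f_1 ,
\end{gather*}
for $C$-$D$-bicolinear maps $f_1: A\co C{}^{f_0}D\to{}^{f_0}B$ and $\alpha:{}^{f_0}D\to{}^{g_0}B$. These are the axioms for cofunctors and natural cotransformations in \cite[Section~2.3]{BV}. Formulae \eqref{eq.comp} give the compositions listed there. In particular, for $\beta: h\Rightarrow h'$ between cofunctors $(D,B)\to(D',B')$, the horizontal composite is
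$$
h'\alpha*\beta f=m_{B'}\circ(h'_1\co{D'}B')\circ(\alpha\co D\beta).
$$

From now on $\K$ denotes either $\Int\M$ or $\Intc\M$, and base maps and cells have the corresponding meaning.

\section{Internal categories and generalised arrows}\label{sec.arr}
\begin{definition}
Let $A$ be a $C$-bicomodule. A {\em point} is a base map $p: U\sto C$ from any comonoid $U$. For points $p,q: U\sto C$, a {\em (generalised) arrow} $a: q\to p$ of $A$ is a cell $X\sto A$ over $(p,q)$ from any $U$-bicomodule $X$. The identity cell of $A$ is an arrow $i:\id\to\id$, called the {\em generic arrow}.
\end{definition}

Given bicolinear maps $m_A$ and $u_A$, arrows $a: q\to p$ and $a': r\to q$ have a product $a\cdot a': r\to p$, and we set $1_p=u_A\dm p$. Given data $f=(f_0,f_1)$ and $\alpha$ of the shape required of a 1-cell and a 2-cell, we set
$$
fp=f_0\dm p,\qquad f(a)=f_1\dm a,\qquad \alpha_p=\alpha\dm p .
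$$
This notation presupposes no axioms. The data are determined by their values, since one can take $p=\id$ and $a=i$. Rules (C1) and (C3) give the {\em substitution rule}
\begin{equation}\label{eq.sub}
(b\cdot b')\dm(a\bx a')=(b\dm a)\cdot(b'\dm a').
\end{equation}
By (C1), \eqref{eq.sub} and $p=p\bx p$, the operations \eqref{eq.comp} are computed pointwise:
\begin{gather*}
(hf)(a)=h(f(a)),\qquad(\beta*\alpha)_p=\beta_p\cdot\alpha_p,\\
(h\alpha)_p=h(\alpha_p),\qquad(\beta f)_p=\beta_{fp}.
\end{gather*}
The axioms can be tested pointwise too.

\begin{lemma}\label{lem.arr}
Let $p$ range over all points, and $a: q\to p$, $a'$, $a''$ over all composable arrows of $A$.
\begin{enumerate}
\item $(C,A)$ is an internal category if and only if $(a\cdot a')\cdot a''=a\cdot(a'\cdot a'')$ and $1_p\cdot a=a=a\cdot 1_q$.
\item $f$ is a 1-cell if and only if $f(a\cdot a')=f(a)\cdot f(a')$ and $f(1_p)=1_{fp}$.
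\item $\alpha$ is a 2-cell $f\Rightarrow g$ if and only if $g(a)\cdot\alpha_q=\alpha_p\cdot f(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C4), each axiom is the corresponding equation with all arrows generic and all points equal to $\id$. Conversely, precompose the axiom with $a\bx a'\bx a''$, with $a\bx a'$, with $p$, or with $p\bx a=a=a\bx q$, as appropriate, and apply \eqref{eq.sub}. In (3), for example, this gives
$$
g(a)\cdot\alpha_q=(g_1\cdot\alpha)\dm(a\bx q)=(\alpha\cdot f_1)\dm(p\bx a)=\alpha_p\cdot f(a).\qedhere
$$
\end{proof}

For a 1-cell $t:(C,A)\to(C,A)$ define a $C$-bicomodule
$$
A_t=C^{t_0}\co C A\quad\text{if }\K=\Int\M,\qquad\quad A_t={}^{t_0}\!A\quad\text{if }\K=\Intc\M .
$$

\begin{lemma}\label{lem.bar}
There is a cell $\pi: A_t\sto A$ over $(t_0,\id)$ such that, for all points $p,q: U\sto C$, the assignment $k\mapsto\bar k=\pi\dm k$ is a bijection from arrows $q\to p$ of $A_t$ to arrows $q\to tp$ of $A$.
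\end{lemma}
\begin{proof}
In $\Intc\M$ take $\pi$ to be the identity morphism. Arrows of both kinds are the bicolinear maps $X\co U{}^qC\to{}^{p\circ t_0}\!A$, and $\bar k=k$.

In $\Int\M$ let $j: A_t\to C\ot A$ be the equaliser, and take $\pi=(e_C\ot A)\circ j$. This map is right colinear, and counitality gives $j=(C\ot\pi)\circ\lambda$. Applying $e_C\ot C\ot A$ to the equation that defines $j$, we obtain
$$
\lambda\circ\pi=(t_0\ot A)\circ j=(t_0\ot\pi)\circ\lambda .
$$
So $\pi$ is a cell over $(t_0,\id)$. Every arrow $k: q\to p$ of $A_t$ satisfies
\begin{equation}\label{eq.inv}
j\circ k=(C\ot\pi)\circ\lambda\circ k=(p\ot\bar k)\circ\lambda ,
\end{equation}
so $\bar k$ determines $k$. Conversely, for $a: q\to tp$, the map $(p\ot a)\circ\lambda:{}^pX^q\to C\ot A$ is bicolinear. Its composite with either of the two maps that $j$ equalises is $(p\ot tp\ot a)\circ(U\ot\lambda)\circ\lambda$. Hence it equals $j\circ k$ for some $k$, which is bicolinear by regularity. Counitality gives $\bar k=a$.
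\end{proof}

\section{Monads on noncartesian internal categories}\label{sec.Kle}
\subsection{Kleisli objects in $\Int\M$ and $\Intc\M$}
Let $(t,\mu,\eta)$ be a monad on $(C,A)$ in $\K$. Pointwise, the monad laws are
$$
\mu_p\cdot t(\mu_p)=\mu_p\cdot\mu_{tp},\qquad \mu_p\cdot t(\eta_p)=1_{tp}=\mu_p\cdot\eta_{tp}.
$$
A {\em $t$-algebra} in $(D,B)$ is a 1-cell $y:(C,A)\to(D,B)$ with a 2-cell $\sigma: yt\Rightarrow y$ such that
$$
\sigma_p\cdot y(\mu_p)=\sigma_p\cdot\sigma_{tp},\qquad \sigma_p\cdot y(\eta_p)=1_{yp}.
$$
For example, $(t,\mu)$ is a $t$-algebra. A morphism $(y,\sigma)\to(y',\sigma')$ is a 2-cell $\alpha: y\Rightarrow y'$ with $\alpha_p\cdot\sigma_p=\sigma'_p\cdot\alpha_{tp}$. The resulting categories $\Alg_t(D,B)$ form a 2-functor $\Alg_t:\K\to\mathbf{CAT}$ by postcomposition. A {\em Kleisli object} for $t$ is an object that represents $\Alg_t$ up to 2-natural isomorphism.

By Lemma~\ref{lem.bar} there are unique bicolinear maps $m_t: A_t\co C A_t\to A_t$ and $u_t: C\to A_t$ such that
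\begin{equation}\label{eq.def}
\ov{m_t}=\mu\cdot t(\pi)\cdot\pi,\qquad \ov{u_t}=\eta .
\end{equation}

\begin{theorem}[Brzezi\'nski and Vazquez Marquez]\label{thm.main}
For every monad $(t,\mu,\eta)$ on $(C,A)$ in $\Int\M$ or in $\Intc\M$, the maps $m_t$ and $u_t$ make $(C,A_t)$ an internal category, and this category is a Kleisli object for $t$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem.arr} throughout, and compare parallel arrows of $A_t$ by comparing their bars. The letter $k$ denotes an arrow $q\to p$ of $A_t$. Precomposing the equations \eqref{eq.def} with $p\bx k\bx k'$ and with $p$ gives
\begin{equation}\label{eq.kl}
\ov{k\cdot k'}=\mu_p\cdot t(\bar k)\cdot\bar k',\qquad \ov{1_p}=\eta_p .
\end{equation}

{\em The category.} For a $t$-algebra $(y,\sigma)$ put $k^\sigma=\sigma_p\cdot y(\bar k)$. Then
\begin{equation}\label{eq.ext}
(k\cdot k')^\sigma=k^\sigma\cdot k'^{\sigma},\qquad (1_p)^\sigma=1_{yp}.
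\end{equation}
The second equality is the unit law of the algebra. The first follows from its other law and the naturality of $\sigma$:
\begin{align*}
\sigma_p\cdot y(\mu_p)\cdot yt(\bar k)\cdot y(\bar k')
&=\sigma_p\cdot\sigma_{tp}\cdot yt(\bar k)\cdot y(\bar k')\\
&=\sigma_p\cdot y(\bar k)\cdot\sigma_q\cdot y(\bar k').
\end{align*}
For the algebra $(t,\mu)$ we have in addition
\begin{equation}\label{eq.mu}
\ov{k\cdot k'}=k^\mu\cdot\bar k',\qquad k^\mu\cdot\eta_q=\mu_p\cdot\eta_{tp}\cdot\bar k=\bar k .
\end{equation}
By \eqref{eq.ext} and \eqref{eq.mu}, both bracketings of $k\cdot k'\cdot k''$ have bar $k^\mu\cdot k'^{\mu}\cdot\bar k''$, and both $1_p\cdot k$ and $k\cdot 1_q$ have bar $\bar k$. Thus $(C,A_t)$ is an internal category.

{\em The universal algebra.} Put $l_0=\id$. Define cells $l_1: A\sto A_t$ over $(\id,\id)$ and $\eps: C\sto A_t$ over $(\id,t_0)$ by $\ov{l_1}=\eta\cdot i$ and $\bar\eps=1_{t_0}$. By substitution, $\ov{l(a)}=\eta_p\cdot a$ for $a: q\to p$, and $\ov{\eps_p}=1_{tp}$. It follows from \eqref{eq.mu} that $\ov{k\cdot l(a')}=\bar k\cdot a'$ for $a': r\to q$. This has two consequences. First,
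$$
\ov{l(a)\cdot l(a')}=\eta_p\cdot a\cdot a'=\ov{l(a\cdot a')}.
$$
Since also $\ov{l(1_p)}=\eta_p$, the pair $l$ is a 1-cell. Second, every arrow of $A_t$ factorises as
\begin{equation}\label{eq.fac}
k=\eps_p\cdot l(\bar k).
\end{equation}
By \eqref{eq.kl}, the arrows $l(a)\cdot\eps_q$, $\eps_p\cdot\eps_{tp}$ and $1_p$ have bars $\mu_p\cdot t(\eta_p)\cdot t(a)=t(a)$, $\mu_p$ and $\eta_p$. Their factorisations are therefore
$$
l(a)\cdot\eps_q=\eps_p\cdot lt(a),\qquad \eps_p\cdot\eps_{tp}=\eps_p\cdot l(\mu_p),\qquad 1_p=\eps_p\cdot l(\eta_p).
$$
These say that $\eps$ is a 2-cell $lt\Rightarrow l$ and that $(l,\eps)$ is a $t$-algebra.

{\em The universal property.} Composition with $(l,\eps)$ defines functors
$$
\K\bigl((C,A_t),(D,B)\bigr)\to\Alg_t(D,B),\qquad g\mapsto(gl,g\eps),\quad\alpha\mapsto\alpha l .
$$
They are 2-natural in $(D,B)$ because horizontal composition in $\K$ is associative. We show that they are isomorphisms.

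Let $(y,\sigma)$ be a $t$-algebra. If $(gl,g\eps)=(y,\sigma)$, then $g_0=y_0$, and $g(k)=k^\sigma$ by \eqref{eq.fac}. So there is at most one such $g$. Conversely, put
$$
g_0=y_0,\qquad g_1=\sigma\cdot y(\pi).
$$
Then $g(k)=k^\sigma$ by substitution, so $g$ is a 1-cell by \eqref{eq.ext}. Moreover,
$$
gl(a)=\sigma_p\cdot y(\eta_p)\cdot y(a)=y(a),\qquad g(\eps_p)=\sigma_p\cdot y(1_{tp})=\sigma_p .
$$
Hence the functor is bijective on objects.

Since $l_0=\id$, the 2-cells $\alpha$ and $\alpha l$ have the same underlying cell, so the functor is faithful. Finally, a morphism of algebras $\alpha:(y,\sigma)\to(y',\sigma')$ satisfies
$$
\alpha_p\cdot k^\sigma=\sigma'_p\cdot\alpha_{tp}\cdot y(\bar k)=\sigma'_p\cdot y'(\bar k)\cdot\alpha_q=k^{\sigma'}\cdot\alpha_q .
$$
It is thus a 2-cell between the corresponding 1-cells, and the functor is full.
\end{proof}

The Kleisli adjunction can be read off from this proof. Let $v$ be the 1-cell corresponding to the algebra $(t,\mu)$, so that $v(k)=k^\mu$, $vl=t$ and $v\eps=\mu$. The factorisation \eqref{eq.fac} of $k\cdot\eps_q$ is $\eps_p\cdot lv(k)$, so $\eps$ is also a 2-cell $lv\Rightarrow\id$. The equalities $\eps_p\cdot l(\eta_p)=1_p$ and $\mu_p\cdot\eta_{tp}=1_{tp}$ are the triangular identities of an adjunction $l\dashv v$ that induces $t$.

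\subsection{Explicit formulae and co-Kleisli objects}
It remains to compare \eqref{eq.def} with the formulae of \cite{BV}, and to deal with comonads. Superscripts $t_0$ are shortened to $t$, and $m_A^2=m_A\circ(m_A\co C A)$.

In $\Int\M$, identify $A_t\co C A_t$ with $C^t\co C A^t\co C A$ by applying $\pi$ to the second factor. Since $(C\ot\pi)\circ\lambda=j$, the first equation of \eqref{eq.def} reads $\ov{m_t}=m_A^2\circ(\mu\co C t_1\co C A)$. Then \eqref{eq.inv} gives
\begin{align*}
m_t&=(C^t\co C m_A^2)\circ(C^t\co C\mu\co C t_1\co C A)\circ(\Delta_C\co C A^t\co C A),\\
u_t&=(C\co C\eta)\circ\Delta_C .
\end{align*}
This is \cite[Theorem~4.3]{BV}.

Let $\M^{\mathrm{rev}}$ be $\M$ with the order of the tensor product reversed; it is again regular. Passing to it exchanges left and right coactions, turns a cell over $(p,q)$ into one over $(q,p)$, and reverses products. By \eqref{eq.fun}--\eqref{eq.comp}, $\Int{\M^{\mathrm{rev}}}$ is $\Int\M$ with its 2-cells reversed. Theorem~\ref{thm.main} for $\M^{\mathrm{rev}}$ therefore says that a comonad $(g,\delta,\epsilon)$ on $(C,A)$ in $\Int\M$ has the co-Kleisli object $(C,A\co C{}^gC)$, with
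\begin{align*}
m_g&=(m_A^2\co C{}^gC)\circ(A\co C g_1\co C\delta\co C{}^gC)\circ(A\co C{}^g\!A\co C\Delta_C),\\
u_g&=(\epsilon\co C C)\circ\Delta_C .
\end{align*}
This is \cite[Theorem~4.4]{BV}.

In $\Intc\M$, where monads are called {\em opmonads}, $\pi$ is an identity morphism. The Kleisli object $(C,{}^t\!A)$ has unit $\eta$ and multiplication
\begin{equation}\label{eq.op}
m_t=m_A^2\circ(\mu\co C A\co C A)\circ\bigl((\lambda\circ t_1)\co C A\bigr)\circ(A\co C\lambda).
\end{equation}
Thus one applies $t_1$, then $\mu$, and then multiplies. This is the wreath product of \cite[Theorem~4.5]{BV}. It is displayed there as $m_A^2\circ(\mu\co C t_1\co C A)\circ(\lambda\co C\lambda)$, in which $\mu\co C t_1$ has to be understood as the pasted cell $\mu\bx t_1$. Section~\ref{sec.set} shows why this reading is necessary.

\section{Examples}\label{sec.ex}
\subsection{Corings}
Let $\M$ be the opposite of the category of modules over a commutative ring. An internal category $(R,A)$ is then an $R$-coring, and for $\Int\M$ Lemma~\ref{lem.bar} is the universal property of the extension of scalars $\pi: A\to R^t\ot_R A$, $a\mapsto 1\ot_R a$. In Sweedler's notation, \eqref{eq.def} gives the Kleisli coring the comultiplication and counit
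\begin{align*}
r\ot_R a&\mapsto\bigl(r\mu(a_{(1)})\ot_R t_1(a_{(2)})\bigr)\ot_R\bigl(1\ot_R a_{(3)}\bigr),\\
r\ot_R a&\mapsto r\eta(a).
\end{align*}
When $A$ is a Sweedler coring and $t_0=\id$, this is the coring studied in \cite[Section~5.2]{BV}.

\subsection{Opmonads on small categories}\label{sec.set}
Let $\M=\mathbf{Set}$. An opmonad $t$ lifts a morphism $a: t_0(y)\to z$ to a morphism $t_1(a,y): y\to z'$ with $t_0(z')=z$, and provides for each object $z$ a morphism $\mu(z)$ with domain $z$. A morphism $b: x\to y$ is regarded in the Kleisli category as going from $x$ to $t_0(y)$. By \eqref{eq.op}, its Kleisli composite with $a$ is
$$
\mu(z')\circ t_1(a,y)\circ b .
$$
One cannot replace $z'$ by $z$ here. Indeed, if the category has exactly one morphism from any object to any other, then every permutation $t_0$ of the objects carries a unique opmonad structure. In that case $\mu(z)$ can be composed with $t_1(a,y)$ only when $t_0$ fixes $z$.

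\begin{thebibliography}{99}
\bibitem{Agu} M.\ Aguiar, {\em Internal Categories and Quantum Groups}, PhD thesis, Cornell University, 1997.
\bibitem{AM} N.\ Arkor and D.\ McDermott, {\em The nerve theorem for relative monads}, arXiv:2404.01281.
\bibitem{BV} T.\ Brzezi\'nski and A.\ Vazquez Marquez, {\em Internal Kleisli categories}, arXiv:0911.4048.
\bibitem{Kle} H.\ Kleisli, {\em Every standard construction is induced by a pair of adjoint functors}, Proc.\ Amer.\ Math.\ Soc.\ 16 (1965), 544--546.
\bibitem{LS} S.\ Lack and R.\ Street, {\em The formal theory of monads II}, J.\ Pure Appl.\ Algebra 175 (2002), 243--265.
\bibitem{Par} R.\ Par\'e, {\em Retrocells}, arXiv:2306.06436.
\bibitem{Sch} P.\ Schultz, {\em Regular and exact (virtual) double categories}, arXiv:1505.00712.
\bibitem{Shu} M.\ Shulman, {\em Framed bicategories and monoidal fibrations}, Theory Appl.\ Categ.\ 20 (2008), 650--738.
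\bibitem{Str} R.\ Street, {\em The formal theory of monads}, J.\ Pure Appl.\ Algebra 2 (1972), 149--168.
\bibitem{Woo:the} R.J.\ Wood, {\em Indicial Methods for Relative Categories}, PhD thesis, Dalhousie University, 1976.
\bibitem{Woo} R.J.\ Wood, {\em Proarrows II}, Cahiers Topologie G\'eom.\ Diff\'erentielle Cat\'eg.\ 26 (1985), 135--168.
\end{thebibliography}

\end{document}
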